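\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{cnd}{Condition}[section]
\newcommand{\ex}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Efficient parameter estimation for large, partially observed systems of ordinary differential equations: a computational dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much computation is needed to estimate the parameters of a large nonlinear system of ordinary differential equations when only some coordinates are measured. The system is a network of $d$ nodes of bounded degree, observed with Gaussian errors at $n$ times, and a number $\kappa$ quantifies the identifiability of its parameters. The answer is governed by the hidden graph, which links two nodes when one depends on an unmeasured coordinate of the other. If this graph has strongly sublinear separators, as trees, planar graphs and lattices do, we construct an estimator that needs no initial guess, runs in time $(dn)^C\exp(C\kappa^{-C})$ and attains the Cram\'er--Rao bound as $n\to\infty$, uniformly in $d$. For general hidden graphs efficient estimation remains statistically possible, but even consistent estimation is NP-hard under randomised reductions, with $\kappa$ constant. Under a standard complexity hypothesis the separator condition is exact. When $\kappa$ may decrease like a small power of $1/\log n$, a subgraph-closed class of hidden graphs either satisfies this condition and admits an efficient polynomial-time estimator, or admits no uniformly consistent polynomial-time estimator.
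\end{abstract}

\section{Brief introduction}

Large models in biology and engineering are often networks. Each of $d$ nodes $v\in V$ carries a few state variables and a few parameters, and interacts with a few other nodes. We write such a model as
\begin{equation}\label{model}
x_v'(t)=F_v(x(t),\theta_v),\qquad x_v(0)=\xi_v(\theta_v),\qquad v\in V,\ t\in[0,1].
\end{equation}
The state $x_v=(y_v,z_v)$ has a measured part $y_v$ and a hidden part $z_v$, either of which may be empty. If $x_\theta=(y_\theta,z_\theta)$ denotes the solution, the data are
\begin{equation}\label{data}
Y_{iv}=y_{\theta v}(i/n)+\epsilon_{iv},\qquad i=1,\ldots,n,\ v\in V.
\end{equation}

When nothing is hidden, the smooth and match idea studied by Gugushvili and Klaassen \cite{gk} applies. Smoothed data are substituted for the state in the right-hand side of \eqref{model}, and the estimation problem falls apart into $d$ small ones. With hidden coordinates only part of the state can be substituted. The couplings that survive form the \emph{hidden graph} $H$: two nodes are adjacent if the equation of one involves a hidden coordinate of the other.

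We show that the shape of $H$ decides whether estimation is computationally feasible. Suppose that the measured trajectory determines $\theta$ in a stable way. If every subgraph of $H$ can be broken up by deleting few nodes, then an asymptotically efficient estimator can be computed in polynomial time, without an initial guess and whatever the relation between $d$ and $n$ (Theorem \ref{main}). On every other subgraph-closed class of hidden graphs, polynomial-time estimators cannot even be uniformly consistent, under a standard complexity hypothesis (Theorem \ref{dich}).

\section{Introduction}

For a fixed identifiable system the statistical theory is classical. Under regularity conditions and Gaussian errors the least squares estimator is asymptotically efficient, whether or not all coordinates are measured; see \cite{xue}. The difficulty is to compute it. Its criterion may have many local minima, and the cost of an exhaustive search grows exponentially with the number of parameters.

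Two-step methods, see \cite{varah,brunel}, were designed to reduce the cost of fitting. Gugushvili and Klaassen \cite{gk} proved that their version is $\sqrt n$-consistent. They motivated it by high-dimensional nonlinear systems, and they pointed out two shortcomings: the estimator need not be efficient, and it requires measurements of every coordinate. For a fixed, fully observed system the first was removed in \cite{dg} by a Newton step. Matching integrals instead of derivatives, with a step function as smoother, was analysed in \cite{dk}. We use all of these ideas.

Less is known about hidden coordinates. Generalised profiling \cite{ramsay} allows them and is asymptotically efficient \cite{qi}, but the theory concerns the global solution of a nonconvex problem. The method of \cite{dattner} also leads to a nonconvex problem. Differential algebra eliminates hidden coordinates \cite{lg}, and was recently combined with smoothing and polynomial system solving in \cite{bdo}, with a local error analysis for a fixed system. Splitting a network at its measured coordinates is a known heuristic in systems biology; see \cite{koh}. High-dimensional theory, such as \cite{csw}, deals with recovery of the network from full observations. To our knowledge, no earlier estimator for large, nonlinear, partially observed systems has been proved to be both efficient and computable in polynomial time, and it was not known when such an estimator exists. That is the question we answer.

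The closest results come from other areas. El Alaoui and Montanari \cite{em} showed, for Bayesian models with discrete labels and a little side information, that local algorithms approach the Bayes risk on amenable graphs. Friggstad, Khodamoradi and Salavatipour \cite{fks} showed that stable clustering problems are easy in fixed dimension and hard in general. Our lower bounds start, as theirs do, from the theorem of Paradise \cite{paradise} on stable Boolean formulas. Embedding a hard problem into a well-connected graph along paths is also an established technique; see \cite{marx}.

Our algorithm uses Baker's method \cite{baker} of setting aside a small random set of nodes and applying dynamic programming to the rest, in the form developed by Dvo\v r\'ak \cite{dv16,dv18}. Used once, this method would need time exponential in a power of $n$ to reach accuracy $n^{-1/2}$. We use it repeatedly at a fixed relative accuracy, and prove that each round halves the error. A second difficulty is specific to high dimension. An estimator with the right mean squared error may be entirely wrong at a fraction $1/n$ of the nodes, and a Newton step does not repair these. We show that identifiability in the $\ell^2$ norm implies identifiability in an $\ell^q$ norm with $q>2$, in the spirit of Meyers' inequality \cite{meyers}, and we match in that norm.

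Section \ref{results} defines the estimator and states the results, and Section \ref{discussion} comments on their scope. Section \ref{proofs} contains the proofs. Auxiliary statements on differential equations and on graphs are proved in the Appendix.

\section{Results}\label{results}

For a family $h=(h_v)_{v\in V}$ of Euclidean vectors, possibly random, put
\[
\|h\|_s=\Bigl(\frac1d\sum_v|h_v|^s\Bigr)^{1/s},\qquad \nn h_s=\bigl(\ex\|h\|_s^s\bigr)^{1/s}.
\]
Thus $\nn{\hat\theta-\theta}_2^2$ is the mean squared error per node. Fix constants $k$, $\Delta\ge2$ and $M\ge1$. The letters $c,C$ denote positive numbers that depend only on these three, and in bounds on running times and graph decompositions also on $B,\beta$ from Condition \ref{c:sep}. They never depend on $d$, $n$ or $\kappa$.

\begin{cnd}\label{c:noise}
In \eqref{data} we have $n\ge3$, and the coordinates of all $\epsilon_{iv}$ are independent $N(0,\sigma^2)$ variables with $0<\sigma\le M$.
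\end{cnd}

\begin{cnd}\label{c:sys}
(i) Each $x_v$ has dimension at most $k$, and the parameter set is $\Theta=\prod_v[-1,1]^{p_v}$ with $1\le p_v\le k$.

(ii) There is a graph on $V$, called the network, with degrees at most $\Delta$, such that $F_v$ depends on $x$ only through the states of $v$ and its neighbours. The hidden graph $H$ is a given spanning subgraph of the network such that $F_v$ depends on $z_u$, $u\ne v$, only if $u$ and $v$ are adjacent in $H$.

(iii) The functions $F_v$ and $\xi_v$ are twice continuously differentiable. They and their partial derivatives up to order two are bounded by $M$.
\end{cnd}

If all solutions stay in a known box, then (iii) is arranged for smooth $F_v$ by a cutoff, so polynomial systems are included. The dependence on $\theta_v$ may be nonlinear, and initial values may be unknown. A parameter shared by neighbouring nodes can be represented as a constant hidden state. If nothing is hidden, $H$ has no edges, whatever the network.

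\begin{cnd}\label{c:id}
The true value $\theta$ is an interior point of $\Theta$, and for some $\kappa\in(0,1]$
\begin{equation}\label{ident}
\Bigl(\int_0^1\|y_\eta(t)-y_\theta(t)\|_2^2\,dt\Bigr)^{1/2}\ge\kappa\|\eta-\theta\|_2\qquad\text{for all }\eta\in\Theta.
\end{equation}
\end{cnd}

For a fixed system, compactness shows that such a $\kappa$ exists if and only if $\theta$ is identifiable and the limiting Fisher information at $\theta$ is nonsingular. For a growing system, a lower bound on $\kappa$ is the nonlinear analogue of a lower bound on the smallest singular value of a design matrix. It is imposed at the true value only, and it does not exclude local minima of the least squares criterion.

For $B>0$ and $\beta\in(0,1)$, let $\G(B,\beta)$ be the class of graphs in which every subgraph, with $m$ vertices say, can be split into components with at most $2m/3$ vertices by deleting at most $Bm^{1-\beta}$ vertices. A class contained in some $\G(B,\beta)$ is said to have \emph{strongly sublinear separators}.

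\begin{cnd}\label{c:sep}
The hidden graph belongs to $\G(B,\beta)$.
\end{cnd}

Examples are forests, planar graphs \cite{lt}, graphs without a fixed minor \cite{ast}, and subgraphs of lattices of a fixed dimension \cite{mttv}. This condition will be used only for the running time.

An estimator is a randomised algorithm that is given $n$, the network and $H$. It may ask for the data, and for values of $F_v$, $\xi_v$ and their first derivatives, at a cost of one step per binary digit. Running time means the expected number of steps. Our estimator also uses the constants in the conditions above, but not $\sigma$. It is tuned by a single number $\gamma$, the largest power of $1/2$ not exceeding $c_0\kappa^2$, where $c_0=c_0(k,\Delta,M)$ is sufficiently small. Put
\[
q=2+\gamma^2,\qquad r=\lceil\log_4(1/\gamma)\rceil,\qquad \lambda=n^{-\gamma^2/8}.
\]

\medskip\noindent\emph{The smoothing step.}
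Split $\{1,\ldots,n\}$ into intervals with between $\lfloor\sqrt n\rfloor$ and $2\lfloor\sqrt n\rfloor$ elements. Let $\hat y_{iv}$ be the average of the observations at $v$ over the interval containing $i$. For $\eta\in\Theta$ run Euler's scheme with the smoothed data in place of the measured coordinates,
\begin{equation}\label{euler}
(\psi_0,\zeta_0)=\xi(\eta),\qquad(\psi_i,\zeta_i)=(\psi_{i-1},\zeta_{i-1})+\frac1nF\bigl((\hat y_i,\zeta_{i-1}),\eta\bigr),
\end{equation}
and define the residual at $v$ by
\[
\hat R_v(\eta)=\max_{j\le n}\Bigl|\frac1n\sum_{i\le j}(Y_{iv}-\psi_{iv})\Bigr|.
\]
It has a noise-free counterpart. For a path $w$ of measured coordinates let $X(t;\eta,w)=(\psi,\zeta)$ solve $X'=F((w,\zeta),\eta)$, $X(0)=\xi(\eta)$, and put
\[
R_v(\eta)=\sup_{t\le1}\Bigl|\int_0^t\bigl(y_{\theta v}(s)-\psi_v(s;\eta,y_\theta)\bigr)\,ds\Bigr|.
\]
Let $D(u,v)$ be the distance in $H$, and let $A_{vu}=(4\Delta)^{-D(u,v)}$, which is zero for nodes in different components of $H$.

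\begin{prop}\label{p:res}
Under Conditions \ref{c:noise}--\ref{c:id} there is a constant $L=L(k,\Delta,M)$ such that the following hold for all $\eta,\eta'\in\Theta$.

{\rm(i)} $R(\theta)=0$ and $|R_v(\eta)-R_v(\eta')|\le L\sum_uA_{vu}|\eta_u-\eta_u'|$.

{\rm(ii)} $|\hat R_v(\eta)-R_v(\eta)|\le Q_v$, where $Q_v$ does not depend on $\eta$ and $\nn Q_4\le Cn^{-1/2}$.

{\rm(iii)} $\|R(\eta)\|_2\ge\mu\|\eta-\theta\|_2$ with $\mu=c\kappa^2$.

{\rm(iv)} $\|R(\eta)\|_q\ge(\mu/3)\|\eta-\theta\|_q$.
\end{prop}

\noindent\emph{The matching step.}
Start from $\eta=0$ and perform $\lceil\log_2n\rceil$ rounds of the following kind. Draw a set $W\subset V$, independently of the data and of earlier rounds, from a law satisfying
\begin{equation}\label{thin}
P(v\in W)\le\gamma^3\qquad\text{for all }v.
\end{equation}
Call $\eta'\in\Theta$ a \emph{candidate} if $\eta'_v=\eta_v$ for $v\in W$ and all coordinates of $\eta'-\eta$ belong to
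\[
\mathcal S=\{0\}\cup\bigl\{\pm2(1-\gamma)^j:0\le j\le\lceil\gamma^{-1}\log(2n)\rceil\bigr\}.
\]
Let $\Phi_v(\eta')$ be the value of $\hat R_v$ at the vector that equals $\eta'$ on the ball $\{u:D(u,v)\le r\}$ and $\eta$ elsewhere. Replace $\eta$ by a candidate that minimises $\sum_v\Phi_v(\eta')^q$. Denote the outcome of the last round by $\bar\theta_n$.

\begin{prop}\label{p:rate}
Under Conditions \ref{c:noise}--\ref{c:id}, for every law satisfying \eqref{thin},
\[
\nn{\bar\theta_n-\theta}_q\le C\kappa^{-2}n^{-1/2}.
\]
\end{prop}

The choice $W=\emptyset$ is always allowed. The purpose of $W$ is to make the minimisation fast.

\begin{prop}\label{p:time}
If Condition \ref{c:sep} holds as well, then the law of $W$ can be chosen so that $\bar\theta_n$ is computed in time $(dn)^C\exp(C\kappa^{-C})$.
\end{prop}

\noindent\emph{The correction step.}
Apply Euler's scheme with step $1/n$ to \eqref{model} at the parameter value $\bar\theta_n$. Let $\tilde y_i$ be the measured part of the result at time $i/n$, and $\hat J_i$ its Jacobian with respect to the parameter. With $\hat I=n^{-1}\sum_i\hat J_i^T\hat J_i$, our estimator is
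\begin{equation}\label{final}
\hat\theta_n=\bar\theta_n+(\hat I+\lambda)^{-1}\frac1n\sum_{i=1}^n\hat J_i^T(Y_i-\tilde y_i).
\end{equation}
Let $J_i$ be the Jacobian of $\eta\mapsto y_\eta(i/n)$ at $\theta$, and put
\[
I=\frac1n\sum_{i=1}^nJ_i^TJ_i,\qquad Z_n=I^{-1}\frac1n\sum_{i=1}^nJ_i^T\epsilon_i.
\]
The Fisher information of the experiment is $nI/\sigma^2$, and $Z_n$ is centred Gaussian with its inverse as covariance.

\begin{thm}\label{main}
Assume Conditions \ref{c:noise}--\ref{c:id} and $n\ge C\kappa^{-4}$. Then the eigenvalues of $I$ lie in $[\kappa^2/2,C]$, and for every $d$
\begin{equation}\label{eff}
\sqrt n\,\nn{\hat\theta_n-\theta-Z_n}_2\le C\kappa^{-5}n^{-c\kappa^4}.
\end{equation}
Under Condition \ref{c:sep}, with $W$ as in Proposition \ref{p:time}, the estimator is computed in time $(dn)^C\exp(C\kappa^{-C})$.
\end{thm}

In particular, for fixed $\kappa$ and $\sigma$,
\[
\ex|\hat\theta_n-\theta|^2=(1+o(1))\,\frac{\sigma^2}{n}\operatorname{tr}I^{-1}\qquad\text{as }n\to\infty,
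\]
uniformly in $d$. So the Cram\'er--Rao bound is attained however fast the system grows with $n$.

Inequality \eqref{eff} holds for every hidden graph. The next proposition therefore describes a purely computational obstacle. By a \emph{problem} we mean a system together with values of $\theta$ and $\sigma$.

\begin{prop}\label{p:hard}
There are constants $k,\Delta,M$ and $\kappa_0,c_*>0$ with the following property. Let the sample size $n$ be any polynomial in $d$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time estimator $\check\theta$ satisfies $\nn{\check\theta-\theta}_2^2\le c_*$ for all large $d$ and all problems that obey Conditions \ref{c:noise}--\ref{c:id} with $\kappa=\kappa_0$. The same is true for the problems in which $H$ is a rectangular grid and $\kappa=\kappa_0d^{-3/4}$.
\end{prop}

The second assertion shows that the running time in Theorem \ref{main} cannot be made polynomial in $1/\kappa$, even for planar graphs. To treat arbitrary classes of graphs we use the subexponential hardness of satisfiability for circuits.

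\begin{cnd}\label{c:sat}
There is $\nu>0$ such that, for all sufficiently large $m$, no Boolean circuit of size $\exp(m^\nu)$ decides satisfiability of all formulas of length $m$.
\end{cnd}

Given a class $\G$ of graphs and constants $k,\Delta,M,a$, let $\mathcal P_n$ be the set of all problems, of any size $d$, that have $H\in\G$ and obey Conditions \ref{c:noise}--\ref{c:id} with $\kappa=(\log n)^{-a}$. Our main result is the following dichotomy.

\begin{thm}\label{dich}
Let $\G$ be a class of graphs of bounded degree that is closed under taking subgraphs. Under Condition \ref{c:sat} the following are equivalent.

{\rm(i)} The class $\G$ has strongly sublinear separators.

{\rm(ii)} For all $k,\Delta,M$ there are $a>0$ and an estimator $\check\theta_n$, with running time polynomial in $d$ and $n$, that is uniformly efficient: $\sup_{\mathcal P_n}\sqrt n\,\nn{\check\theta_n-\theta-Z_n}_2\to0$.

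{\rm(iii)} For all $k,\Delta,M$ there are $a>0$ and an estimator $\check\theta_n$, with running time polynomial in $d$ and $n$, that is uniformly consistent: $\sup_{\mathcal P_n}\nn{\check\theta_n-\theta}_2\to0$.

\noindent The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} do not require Condition \ref{c:sat}.
\end{thm}

\section{Discussion}\label{discussion}

Theorem \ref{dich} shows how far the requirement of full observation in \cite{gk} can be relaxed. Arbitrarily many coordinates may be hidden, and they may be strongly coupled, as long as the hidden graph has small separators. For the design of experiments this gives measurements a second role. Besides improving identifiability, they remove edges from $H$.

The exponential dependence on $1/\kappa$ disappears for simpler graphs. With $W=\emptyset$, the proof of Proposition \ref{p:time} gives a running time polynomial in $d$, $n$ and $1/\kappa$ when the components of $H$ have bounded size. When $H$ is a union of paths, it gives $(dn)^C\exp(C\log^2(2/\kappa))$.

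Here is a simple family in which $\kappa$ does not depend on $d$. On any graph of bounded degree take oscillators with hidden phases and unknown frequencies,
\[
z_v'=\theta_v+\sum_{u\sim v}a_{uv}\sin(z_u-z_v),\qquad y_v'=\sin z_v,\qquad y_v(0)=z_v(0)=0,
\]
with known couplings of any bounded strength. The difference $f=y_\eta-y_\theta$ satisfies $f(0)=f'(0)=0$, $f''(0)=\eta-\theta$ and $\|f'''(t)\|_2\le C\|\eta-\theta\|_2$. Hence $\|f(t)\|_2\ge(t^2/2-Ct^3)\|\eta-\theta\|_2$, which gives \eqref{ident}. The estimator does not need such an explicit reason for identifiability.

The method also tolerates a small failure of identifiability. Suppose that \eqref{ident} holds only after a number $\rho$ is added to its left-hand side. Then the proof of Proposition \ref{p:res}(iii) gives $\|R(\eta)\|_2\ge\mu\|\eta-\theta\|_2-C\kappa\rho$. If the matching step is run with $q=2$, the proof of Proposition \ref{p:rate} bounds its error by $C(\kappa^{-2}n^{-1/2}+\rho/\kappa)$.

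Some limitations should be kept in mind. Our constants are large, and we make no claim about the practical speed of the algorithm as stated. The time interval is fixed, the network is known, and parameters shared by an unbounded number of nodes are not covered. The lower bounds concern the worst system with a given hidden graph. Finally, Theorem \ref{dich} lets $\kappa$ decrease slowly. For constant $\kappa$ we have proved tractability under Condition \ref{c:sep} and hardness for general graphs, but we have not classified the classes in between.

\section{Proofs}\label{proofs}

At most $\Delta^j$ nodes lie at distance $j$ from a given node $v$. Summing over the component of $v$ in $H$, we get
\begin{equation}\label{sums}
\sum_uA_{vu}\le2,\qquad\sum_{u:D(u,v)>r}A_{vu}\le4^{-r}\le\gamma,\qquad\sum_uA_{vu}D(u,v)2^{D(u,v)}\le2.
\end{equation}
We will use Schur's test: a symmetric nonnegative matrix has operator norm at most its largest row sum, for every norm $\|\cdot\|_s$. We also put $S_v=\max_{j\le n}|n^{-1}\sum_{i\le j}\epsilon_{iv}|$. By Doob's inequality, $\ex S_v^4\le Cn^{-2}$.

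\begin{proof}[Proof of Proposition \ref{p:res}]
(i) Uniqueness of solutions gives $X(\cdot;\theta,y_\theta)=x_\theta$, so $R(\theta)=0$. Fix $v$ and write $[h]=\sum_uA_{vu}|h_u|$. The weights of nodes adjacent in $H$ differ by a factor of at most $4\Delta$. Condition \ref{c:sys} therefore gives, for every $w$,
\begin{equation}\label{lip}
\bigl[F((w,\zeta),\eta)-F((w,\zeta'),\eta')\bigr]\le C\bigl([\zeta-\zeta']+[\eta-\eta']\bigr).
\end{equation}
By Gronwall's inequality, $[X(t;\eta,y_\theta)-X(t;\eta',y_\theta)]\le C[\eta-\eta']$. Since $A_{vv}=1$, this proves (i).

(ii) Let $\hat y(t)=\hat y_i$ for $(i-1)/n<t\le i/n$, and $e=\hat y-y_\theta$. Then $e_u$ is the sum of a deterministic term bounded by $Cn^{-1/2}$ and a step function of averaged errors, whose coordinates have variance at most $Cn^{-1/2}$. The primitive of this step function interpolates linearly between normalised partial sums of the errors, so it is bounded by $S_u$. Hence
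\[
e_u^*=n^{-1/2}+S_u+\sup_t\Bigl|\int_0^te_u\Bigr|+\int_0^1|e_u|^2
\]
satisfies $\ex(e_u^*)^4\le Cn^{-2}$. Let $\bar e_u$ be the sum of $e^*_{u'}$ over $u$ and its neighbours in the network.

Write $X=(\psi,\zeta)=X(\cdot;\eta,y_\theta)$ and $\hat X=X(\cdot;\eta,\hat y)$. Expand $F_u((\hat y,\zeta),\eta_u)$ to first order in $e$. The remainder has integral at most $C\bar e_u$. The coefficient of the linear term is bounded and has a bounded time derivative, so integration by parts gives
\[
\sup_t\Bigl|\int_0^t\bigl\{F_u((\hat y,\zeta),\eta_u)-F_u((y_\theta,\zeta),\eta_u)\bigr\}\,ds\Bigr|\le C\bar e_u.
\]
By \eqref{lip} and Gronwall's inequality, $\sup_t[\hat X-X]\le C[\bar e]$, uniformly in $\eta$. Since $\hat y$ is constant between grid points, the scheme \eqref{euler} is within $C/n$ of $\hat X$ at every node. Replacing the integral in $R_v$ by a Riemann sum, and the supremum by a maximum over the grid, costs another $C/n$. The errors in $Y_{iv}$ contribute at most $S_v$. So we may take $Q_v=C\sum_uA_{vu}\bar e_u$, and Minkowski's inequality and \eqref{sums} give $\ex Q_v^4\le Cn^{-2}$.

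(iii) Let $\delta=\eta-\theta$ and $f=y_\theta-\psi$, with $X$ as in (ii). Then $X'=F(X+(f,0),\eta)$ and $X(0)=x_\eta(0)$. The field is Lipschitz for $\|\cdot\|_2$ with constant $C$, so $\|X(t)-x_\eta(t)\|_2\le C\sup_s\|f(s)\|_2$. As $y_\theta-y_\eta=f+(\psi-y_\eta)$, inequality \eqref{ident} yields
\[
\kappa\|\delta\|_2\le C\sup_t\|f(t)\|_2.
\]
Comparing $X$ with $x_\theta$ gives $\|\zeta(t)-z_\theta(t)\|_2\le C\|\delta\|_2$, and hence $\|f'(t)\|_2\le C\|\delta\|_2$. Moreover $\|\int_0^tf\|_2\le\|R(\eta)\|_2$ for all $t$. Comparing $f(t)$ with its average over an interval of length $h\le1$ containing $t$, we find
\[
\kappa\|\delta\|_2\le C\bigl(h^{-1}\|R(\eta)\|_2+h\|\delta\|_2\bigr).
\]
Taking for $h$ a small multiple of $\kappa$ proves (iii). Note that $L$ and $\mu$ do not depend on $c_0$.

(iv) Put $\delta_v^*=\max_uA_{vu}|\delta_u|$. Then $|\delta_v|\le\delta^*_v$, and $\|\delta^*\|_q\le2\|\delta\|_q$ by Schur's test. For $u,v$ in the same component, the triangle inequality gives $\delta_v^*\le(4\Delta)^{D(u,v)}\delta_u^*$. Let $\omega_v=(\delta_v^*)^{q-2}$ and $\vartheta=\gamma^2\log(4\Delta)$. For small $c_0$ we have $\vartheta\le\log2$ and $8L^2\vartheta\le\mu^2/2$. For such $u,v$ it follows that
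\begin{equation}\label{slow}
|\omega_u-\omega_v|\le(e^{\vartheta D(u,v)}-1)\,\omega_u\le\vartheta D(u,v)2^{D(u,v)}\omega_u.
\end{equation}

For $t>0$ let $\chi_v^t=1_{[\omega_v>t]}$ and $\eta_v^t=\theta_v+\chi_v^t\delta_v$. Then $\eta^t\in\Theta$, because $\Theta$ is a product. Use (i) to compare $\eta^t$ with $\eta$ if $\chi^t_v=1$, and with $\theta$ if $\chi^t_v=0$. In both cases
\[
R_v(\eta^t)\le\chi_v^tR_v(\eta)+L\sum_uA_{vu}|\delta_u|\,|\chi_u^t-\chi_v^t|.
\]
Part (iii) for $\eta^t$ and the Cauchy--Schwarz inequality now give
\[
\mu^2\sum_v\chi_v^t|\delta_v|^2\le2\sum_v\chi_v^tR_v(\eta)^2+4L^2\sum_{u,v}A_{vu}|\delta_u|^2|\chi_u^t-\chi_v^t|.
\]
Integrate over $t>0$. This turns $\chi_v^t$ into $\omega_v$ and $|\chi_u^t-\chi_v^t|$ into $|\omega_u-\omega_v|$. By \eqref{slow} and \eqref{sums} the last term becomes at most $8L^2\vartheta\sum_u\omega_u|\delta_u|^2$, which is at most half of the left-hand side. Therefore, by H\"older's inequality and $q\le3$,
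\[
\mu^2\|\delta\|_q^q\le\frac{\mu^2}d\sum_v\omega_v|\delta_v|^2\le\frac4d\sum_v\omega_vR_v(\eta)^2\le4\|\delta^*\|_q^{q-2}\|R(\eta)\|_q^2\le8\|\delta\|_q^{q-2}\|R(\eta)\|_q^2.
\]
This proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rate}]
Consider a round that leads from $\eta$ to $\eta^+$, and write $\delta=\eta-\theta$, $\delta^+=\eta^+-\theta$. Parts (i) and (ii) of Proposition \ref{p:res}, the second sum in \eqref{sums} and Schur's test show that
\begin{equation}\label{phi}
\|\Phi(\eta')-R(\eta')\|_q\le L\gamma\|\eta'-\eta\|_q+\|Q\|_q\qquad\text{for all }\eta'\in\Theta.
\end{equation}
For every $x\in[-2,2]$ some element of $\mathcal S$ lies between $0$ and $x$ and within $\gamma|x|+1/n$ of $x$. Hence there is a candidate $\eta^*$ with
\[
|\eta_v^*-\eta_v|\le|\delta_v|,\qquad|\eta_v^*-\theta_v|\le(\gamma+1_W(v))|\delta_v|+\sqrt k/n.
\]
Now use Proposition \ref{p:res}(iv), then \eqref{phi} twice together with $\|\Phi(\eta^+)\|_q\le\|\Phi(\eta^*)\|_q$, and finally $\|R(\eta^*)\|_q\le2L\|\eta^*-\theta\|_q$. We obtain
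\begin{align*}
\frac\mu3\|\delta^+\|_q&\le\|R(\eta^*)\|_q+L\gamma\bigl(\|\eta^*-\eta\|_q+\|\eta^+-\eta\|_q\bigr)+2\|Q\|_q\\
&\le4L\gamma\|\delta\|_q+2L\|1_W\delta\|_q+L\gamma\|\delta^+\|_q+2\|Q\|_q+C/n.
\end{align*}
Since $W$ is independent of $\delta$ and $q\le3$, condition \eqref{thin} gives $\nn{1_W\delta}_q\le\gamma\nn\delta_q$. Thus
\[
(\mu/3-L\gamma)\nn{\delta^+}_q\le6L\gamma\nn\delta_q+Cn^{-1/2}.
\]
For small $c_0$ we have $\gamma\le\mu/(39L)$, and then $\nn{\delta^+}_q\le\frac12\nn\delta_q+C\mu^{-1}n^{-1/2}$. The initial error is at most $\sqrt k$, so the claim follows after $\lceil\log_2n\rceil$ rounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:time}]
A ball of radius $2r$ in $H$ has at most $(\Delta+1)^{2r}\le C\kappa^{-C}$ nodes. Apply Lemma \ref{l:frag} with $\rho=\gamma^3(\Delta+1)^{-2r}$ to obtain a random set $U$ and a tree decomposition of $H-U$. Let $W$ consist of the nodes within distance $2r$ of $U$. Then \eqref{thin} holds.

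If the ball of radius $r$ about $v$ lies in $W$, then $\Phi_v$ is the same for all candidates. Otherwise this ball misses $U$, and so it is also the ball about $v$ in $H-U$. Replace every bag by its $r$-neighbourhood in $H-U$. The result is again a tree decomposition, because the bags that meet a connected set form a subtree. Its bags have size at most $t\le C\kappa^{-C}$, and the variables of each nonconstant $\Phi_v$ lie in one bag. Assign the term $\Phi_v^q$ to such a bag.

The candidates form a product set with at most $|\mathcal S|^k$ values per node. Proceeding from the leaves to the root, tabulate for each bag and each choice of values on it the least sum of the terms assigned to its subtree. This finds a minimiser, using tables of size at most
\[
|\mathcal S|^{kt}\le(C/\gamma)^{kt}\exp\{(kt)^2+(\log\log2n)^2\}\le n\exp(C\kappa^{-C}).
\]
Each value of $\Phi_v$ requires one run of \eqref{euler}, and the bound on the running time follows.

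Polynomially many digits suffice. An error $1/n$ in $\hat R_v$ is absorbed in $Q_v$. An error $n^{-2}$ in each $\Phi_v^q$ adds at most $Cn^{-1/2}$ to the inequality $\|\Phi(\eta^+)\|_q\le\|\Phi(\eta^*)\|_q$. Neither affects Proposition \ref{p:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the matrix $I$. By Lemma \ref{l:sens} and duality, its operator norm is at most a constant $C_1$ for every $\|\cdot\|_s$. Let $\eta\to\theta$ in \eqref{ident} and replace the integral by a Riemann sum, again using Lemma \ref{l:sens}. This shows that the eigenvalues of $I$ are at least $\kappa^2-C/n\ge\kappa^2/2$. So $1-I/C_1$ has norm at most $1-c\kappa^2$ for $s=2$, and at most $C$ for $s=\infty$. By the Riesz--Thorin theorem its norm for $s=q$ is at most
\[
(1-c\kappa^2)^{2/q}C^{1-2/q}\le1-c\kappa^2/4,
\]
because $q-2\le c_0^2\kappa^4$ and $c_0$ is small. The Neumann series gives
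\begin{equation}\label{inv}
\|I^{-1}h\|_q\le C\kappa^{-2}\|h\|_q.
\end{equation}

Put $\delta=\bar\theta_n-\theta$, $\alpha=(q-2)/2$ and $\tau=C\kappa^{-2}n^{-1/2}$, so that $\lambda=n^{-\alpha/4}$. We choose the constants so that $n^{-1/2}\le\tau\le1$, $\nn\delta_q\le\tau$ and $\nn{Z_n}_q\le\tau$. The last bound is possible because the coordinates of $Z_n$ are Gaussian with variance at most $C/(n\kappa^2)$. Since $|\delta_v|\le2\sqrt k$, we have $\nn\delta_s\le C\tau^{q/s}$ for all $s\ge q$. From now on let $s$ be given by $1/s+1/q=1/2$. Then
\begin{equation}\label{moments}
\nn\delta_s\le C\tau^\alpha,\qquad\nn\delta_4^2\le C\tau^{1+\alpha}.
\end{equation}

Let $\bar J_i$ and $\bar I$ be defined like $J_i$ and $I$, but at $\bar\theta_n$. By Lemma \ref{l:sens} they differ from $\hat J_i$ and $\hat I$ by at most $C/n$ in the Euclidean operator norm. Write $\langle\cdot,\cdot\rangle$ for the inner product of $\|\cdot\|_2$. For any vectors $h,h'$,
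\[
\langle(\bar I-I)h,h'\rangle=\frac1n\sum_i\bigl\{\langle(\bar J_i-J_i)h,\bar J_ih'\rangle+\langle J_ih,(\bar J_i-J_i)h'\rangle\bigr\}.
\]
By Lemma \ref{l:sens} and H\"older's inequality this is at most $C\|\delta\|_s\|h\|_q\|h'\|_2$. Together with \eqref{moments} we get, for every random vector $h$,
\begin{equation}\label{Idiff}
\nn{(\hat I-I)h}_2\le C\tau^\alpha\nn h_q.
\end{equation}

By Taylor's formula and Lemma \ref{l:sens}, $Y_i-\tilde y_i=\epsilon_i-\hat J_i\delta+\varrho_i$ with $\|\varrho_i\|_2\le C\|\delta\|_4^2+C/n$. Hence
\[
\frac1n\sum_i\hat J_i^T(Y_i-\tilde y_i)=I(Z_n-\delta)+T_1+T_2+T_3,
\]
where
\[
T_1=\frac1n\sum_i(\hat J_i-J_i)^T\epsilon_i,\qquad T_2=(I-\hat I)\delta,\qquad T_3=\frac1n\sum_i\hat J_i^T\varrho_i.
\]
By \eqref{Idiff} and \eqref{moments}, $\nn{T_2}_2+\nn{T_3}_2\le C\tau^{1+\alpha}$. In $T_1$ we may replace $\hat J_i$ by $\bar J_i$ at a cost $C/n$. For $\|h\|_2=1$, the path $g(t)=(\partial y_{\bar\theta_n}(t)-\partial y_\theta(t))h$ satisfies $\|g(t)\|_{4/3}+\|g'(t)\|_{4/3}\le C\|\delta\|_4$ by Lemma \ref{l:sens}. Summation by parts gives
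\[
\Bigl|\frac1n\sum_i\langle g(i/n),\epsilon_i\rangle\Bigr|\le C\|\delta\|_4\|S\|_4.
\]
This holds for all such $h$ simultaneously, so $\nn{T_1}_2\le C\nn\delta_4\nn S_4+C/n\le C\tau^{1+\alpha}$.

Finally let $h=Z_n-\delta$, $h'=I^{-1}h$ and $K=(\hat I+\lambda)^{-1}$. From \eqref{final},
\begin{align*}
\hat\theta_n-\theta-Z_n&=K\{T_1+T_2+T_3+(I-\hat I)h\}-\lambda Kh\\
&=K\{T_1+T_2+T_3+(I-\hat I)h\}-\lambda K\hat Ih'-\lambda K(I-\hat I)h'.
\end{align*}
Since $\hat I$ is positive semidefinite, $\lambda K$ and $K\hat I$ have Euclidean norm at most one. We have $\nn h_q\le2\tau$, and $\nn{h'}_q\le C\kappa^{-2}\tau$ by \eqref{inv}. So \eqref{Idiff} gives
\[
\nn{\hat\theta_n-\theta-Z_n}_2\le C\lambda^{-1}\tau^{1+\alpha}+C\kappa^{-2}\tau(\lambda+\tau^\alpha)\le C\kappa^{-5}n^{-1/2-\alpha/4}.
\]
As $\alpha\ge c\kappa^4$, this is \eqref{eff}. The eigenvalues of $\hat I+\lambda$ lie in $[1/n,C]$, so \eqref{final} can be evaluated to within $1/n$ in polynomial time. This rounding does not affect \eqref{eff}, and Proposition \ref{p:time} gives the running time.
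\end{proof}

For the lower bounds we use the following consequence of the theorem of Paradise \cite{paradise}, stated as Theorem 3 in the full version of \cite{fks}. There are constants $b\ge3$, $s_0>0$ and a randomised polynomial-time map from Boolean formulas $\varphi$ to formulas $\varphi^*$ in conjunctive normal form, with the following properties.
\begin{itemize}
\item Each clause of $\varphi^*$ has at most $b$ variables, and each variable occurs in at most $b$ clauses.
\item If $\varphi$ is unsatisfiable, then every assignment violates at least a fraction $s_0$ of the clauses of $\varphi^*$.
\item If $\varphi$ is satisfiable, then with probability at least inverse polynomial in its length, $\varphi^*$ is \emph{stable}. This means that it has exactly one satisfying assignment, and that an assignment differing from it in a fraction $x$ of the variables violates at least a fraction $s_0x$ of the clauses.
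\end{itemize}
A formula with an unused variable or an empty clause is not stable, and we discard it. If $\varphi^*$ has $m$ variables, it then has between $m/b$ and $bm$ clauses.

Fix a constant $K$. A \emph{layout of order $\ell$} of $\varphi^*$ consists of a graph $H$ with degrees at most $\Delta$ and connected vertex sets $V_1,\ldots,V_m$, one per variable, such that:
\begin{itemize}
\item $\ell\le|V_j|\le K\ell$, and each vertex lies in at least one and at most $K$ of the sets;
\item each clause has a designated vertex that lies in the sets of all its variables.
\end{itemize}

\begin{lemma}\label{l:red}
There are $k,M$ and $c_1,c_*>0$, depending only on $b,s_0,K,\Delta$, with the following property. From a layout one can construct in polynomial time a system that satisfies Condition \ref{c:sys} with hidden graph $H$. If $\varphi^*$ is stable, then Condition \ref{c:id} holds with $\kappa=c_1\ell^{-3/2}$ at a point $\theta$ for which $y_\theta\equiv0$. From any vector $\check\theta$ with $\|\check\theta-\theta\|_2^2\le4c_*$ one can then compute, in polynomial time, an assignment that violates less than a fraction $s_0$ of the clauses.
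\end{lemma}

\begin{proof}
Node $v$ gets one parameter $\eta_{jv}$ for each $j$ with $v\in V_j$. It is a copy of variable $j$, with $1/2$ standing for true and $-1/2$ for false. Choose a spanning tree of each $V_j$, with root $o_j$. We attach the following polynomials to nodes:
\begin{itemize}
\item $\eta_{jo_j}^2-1/4$ to the root $o_j$;
\item $\eta_{jv}-\eta_{ju}$ to every other $v\in V_j$, where $u$ is the parent of $v$;
\item $\prod_j(1/2\mp\eta_{jv})$ to the vertex $v$ of each clause. The product runs over the literals of the clause, with the minus sign for unnegated ones.
\end{itemize}
Node $v$ has hidden coordinates with equations $z_v'=\eta_v$ and $T_v'=1$. For each polynomial $g$ attached to $v$ it has a measured coordinate with equation $y'=T_v^b\,g(z/T_v)$, whose right-hand side is a polynomial. All initial values are zero. The solution is
\[
z(t)=t\eta,\qquad T_v(t)=t,\qquad y(t)=t^{b+1}g(\eta)/(b+1).
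\]
Multiply the right-hand side of each measured coordinate by a fixed piecewise polynomial $C^2$ cutoff, equal to one on $[-1,1]$, in each of its arguments. This does not change the solutions, and Condition \ref{c:sys} holds. With $E(\eta)=\sum_gg(\eta)^2$, the square of the left-hand side of \eqref{ident} is a constant multiple of $E(\eta)/d$ whenever $E(\theta)=0$.

Let $\varphi^*$ be stable, and let $\theta$ consist of copies of the satisfying assignment, so that $E(\theta)=0$. Given $\eta\in\Theta$, define $\bar\eta$ by giving all copies of variable $j$ the value in $\{\pm1/2\}$ nearest to $\eta_{jo_j}$. Then $|\eta_{jv}-\bar\eta_{jv}|$ is at most twice the sum of $|g(\eta)|$ over the $|V_j|$ polynomials of the first two kinds that belong to $j$. By the Cauchy--Schwarz inequality,
\[
|\eta-\bar\eta|^2\le4K^2\ell^2E(\eta).
\]
The vector of all polynomials is Lipschitz on $\Theta$ with a constant independent of $d$, so $E(\bar\eta)\le C\ell^2E(\eta)$. But $E(\bar\eta)$ is the number of clauses violated by the assignment that $\bar\eta$ encodes. By stability this assignment is wrong in at most $(b/s_0)E(\bar\eta)$ variables, and each has at most $K\ell$ copies. Hence $|\bar\eta-\theta|^2\le C\ell^3E(\eta)$, and so $|\eta-\theta|^2\le C\ell^3E(\eta)$. This is \eqref{ident}.

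Given $\check\theta$, assign variable $j$ according to the sign of $\sum_{v\in V_j}\check\theta_{jv}$. Each wrong variable contributes at least $\ell/4$ to $|\check\theta-\theta|^2$. Since $d\le K\ell m$, at most $16c_*Km$ variables are wrong. So at most a fraction $16c_*Kb^2$ of the clauses is violated, and this is less than $s_0$ for small $c_*$.
\end{proof}

An estimator with $\nn{\check\theta-\theta}_2^2\le c_*$ on these problems yields a test for satisfiability. Draw $\varphi^*$, lay it out, and run the estimator on the resulting system, with independent standard normal variables as data. Stop it after four times its bound on the running time. Accept $\varphi$ if it returns a vector whose assignment violates less than a fraction $s_0$ of the clauses.

An unsatisfiable $\varphi$ is never accepted. If $\varphi^*$ is stable, the data have the correct law for $\sigma=1$, because $y_\theta\equiv0$. Markov's inequality, applied to the error and to the running time, then gives acceptance with probability at least $1/2$. Digits of normal variables can be simulated in polynomial time with exponentially small error in total variation. After polynomially many repetitions, a satisfiable $\varphi$ is therefore accepted with probability at least $1/2$. It remains to find layouts.

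\begin{proof}[Proof of Proposition \ref{p:hard}]
Let $H$ be the incidence graph of the variables and clauses of $\varphi^*$, and let $V_j$ consist of variable $j$ and its clauses. This is a layout of order $1$, so $\kappa$ is a constant. The test above runs in polynomial time, with exhaustive search used for bounded $d$. Hence $\mathrm{NP}=\mathrm{RP}$.

For the second assertion take the grid with one row per variable and one column per clause. Let $V_j$ consist of row $j$ and the columns of the clauses that contain variable $j$. Then $m\le|V_j|\le2bm$, and each vertex lies in at most $b+1$ sets. This is a layout of order $m$, and $d\ge m^2/b$. So $\kappa\ge cd^{-3/4}$, and the same test applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Assume (i), and use Theorem \ref{main} with $\kappa=(\log n)^{-a}$. For small $a<1/4$ the running time is polynomial, and the right-hand side of \eqref{eff} is $C(\log n)^{5a}\exp\{-c(\log n)^{1-4a}\}\to0$. This proves (ii). Statement (iii) follows from (ii), since $\nn{Z_n}_2^2\le C(\log n)^{2a}/n$ for large $n$.

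Now suppose that (i) fails and (iii) holds. Let $\Delta$ bound the degrees in $\G$, let $K=\Delta+b^2+1$, take $k,M$ from Lemma \ref{l:red}, and take $a$ from (iii). Let $C_2$ be such that $\varphi^*$ has at most $m_0^{C_2}$ variables when $\varphi$ has length $m_0\ge2$. Choose $\varepsilon\in(0,1/12)$ with $5\varepsilon/a<\nu/(4C_2)$. By Lemma \ref{l:exp} there are graphs $\Gamma\in\G$, with an arbitrarily large number $N$ of vertices, in which every set $U$ with $|U|\le N/2$ has at least $N^{-\varepsilon}|U|$ outgoing edges. Fix such a graph, and consider formulas $\varphi$ of length $m_0=\lfloor N^{1/(4C_2)}\rfloor$. Then $m\le N^{1/4}$.

Let $\ell=\lceil N^{3\varepsilon}\rceil$. Consider the random walk on $\Gamma$ that follows each incident edge with probability $1/(2\Delta)$ and otherwise stays put. Its stationary law is uniform. By Cheeger's inequality \cite{sj} its spectral gap is at least $N^{-2\varepsilon}/(8\Delta^2)$. For large $N$, all $\ell$-step transition probabilities are therefore at least $1/(2N)$.

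Partition $\Gamma$ into connected cells with between $\ell$ and $(\Delta+1)\ell$ vertices. To do so, repeatedly cut from a rooted spanning tree a minimal subtree of descendants with at least $\ell$ vertices, and add what finally remains to the last cell.

Place the variables and clauses of $\varphi^*$ at independent uniform vertices of $\Gamma$. Given these, join each variable to each of its clauses by an independent $\ell$-step walk conditioned on its endpoints. The unconditional law of each such walk is at most twice that of the stationary walk. Let $V_j$ be the union of the walks of variable $j$ and the cell containing its position. Then $V_j$ is connected, $\ell\le|V_j|\le K\ell$, and $P(u\in V_j)\le C\ell/N$ for every vertex $u$.

If two variables share no clause, their sets are independent, and so they meet with probability at most $C\ell^2/N$. Since $m^2\ell^2/N\to0$, with probability at least $1/2$ no such pair meets. In that case each vertex lies in at most $1+b^2$ sets, and we have a layout of order $\ell$. Its graph is the subgraph of $\Gamma$ induced on $\bigcup_jV_j$, which belongs to $\G$. In the other case we discard the trial.

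For large $N$, Lemma \ref{l:red} gives $\kappa\ge N^{-5\varepsilon}$. With $n=\lceil\exp(N^{5\varepsilon/a})\rceil$, the problems that come from stable formulas belong to $\mathcal P_n$. By (iii) the estimator has mean squared error at most $c_*$ on them, once $N$ is large. So the test decides satisfiability of formulas of length $m_0$, with one-sided error, in time $\exp\{O(N^{5\varepsilon/a})\}$.

Repeat the test $O(m_0)$ times. Then one choice of the random bits is correct for all inputs of length $m_0$, as in \cite{adleman}. Fixing these bits and the graph $\Gamma$ gives a circuit of size $\exp\{O(N^{5\varepsilon/a})\}\le\exp(m_0^\nu)$. This contradicts Condition \ref{c:sat}.
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

\subsection{Dependence of solutions on the parameter}

We write $\partial$ for differentiation with respect to the parameter.

\begin{lemma}\label{l:sens}
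Assume Condition \ref{c:sys}. Let $\eta\in\Theta$, $t\in[0,1]$, and let $s,s_1,s_2\in[1,\infty]$ satisfy $1/s=1/s_1+1/s_2$. Then
\[
\|\partial x_\eta(t)h\|_s\le C\|h\|_s,\qquad\|\partial^2x_\eta(t)(h,h')\|_s\le C\|h\|_{s_1}\|h'\|_{s_2},
\]
and the same bounds hold for the time derivatives of these two vectors. At grid points, the Euler approximation $\tilde x_\eta$ with step $1/n$ satisfies $\|\tilde x_\eta-x_\eta\|_\infty\le C/n$ and $\|(\partial\tilde x_\eta-\partial x_\eta)h\|_2\le C\|h\|_2/n$.
\end{lemma}

\begin{proof}
Adjoin $\eta_v$ to the state of node $v$. The Jacobian of the field has at most $\Delta+1$ nonzero blocks in each row and column, all bounded. So its norm is at most $C$ for every $\|\cdot\|_s$. The second derivative of the field in the directions $h,h'$ is bounded at node $v$ by $C(\sum|h_u|)(\sum|h'_u|)$, with both sums over $v$ and its neighbours. By H\"older's inequality its norm is at most $C\|h\|_{s_1}\|h'\|_{s_2}$. The same bounds hold for $\xi$. Gronwall's inequality, applied to the first and second variational equations, gives the two displayed bounds. The equations themselves then bound the time derivatives.

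The first claim about $\tilde x_\eta$ is the usual error bound for Euler's scheme, in the norm $\|\cdot\|_\infty$. The coefficient matrix of the first variational equation is Lipschitz in time in operator norm, and it changes by at most $C/n$ when $x_\eta$ is replaced by $\tilde x_\eta$. Since $\partial\tilde x_\eta$ is Euler's scheme for that equation with this replacement, the discrete Gronwall inequality gives the last claim.
\end{proof}

\subsection{Graphs with and without small separators}

A \emph{tree decomposition} of a graph is a family of vertex sets, called bags, indexed by a tree. Each edge must lie in some bag, and the bags containing a given vertex must form a nonempty subtree. The next lemma is a quantitative form of a result of \cite{dv16}. Its second step is a version of the tree partitions of \cite{do}, which were used for similar purposes in \cite{dv16,ds}.

\begin{lemma}\label{l:frag}
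Let $H\in\G(B,\beta)$ have $d$ vertices and degrees at most $\Delta$, and let $\rho\in(0,1)$. In time polynomial in $d$ and $1/\rho$ one can draw a set $U$ with $P(v\in U)\le\rho$ for all $v$, together with a tree decomposition of $H-U$ whose bags have size at most $C\rho^{-C}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $G\in\G(B,\beta)$ have $m$ vertices, and let $1\le j\le m$ be an integer. By Corollary 8 of \cite{dv18}, one can compute in polynomial time a law on sets $U$ such that $P(v\in U)\le1/j$ and $G-U$ has treewidth $O((j\log^2m)^{4/\beta})$. By \cite{bghk}, a tree decomposition whose width is optimal up to a factor $O(\log m)$ can be found in polynomial time. We thus obtain bags of size at most $C(j\log2m)^C$. This also holds for $j>m$, with $U=\emptyset$ and a single bag.

\emph{Step 2.} Suppose that a graph with degrees at most $\Delta$ is given with a tree decomposition whose bags have size at most $t$. We claim that one can delete a random set, containing each vertex with probability $1/j$, so that all components have at most $(4\Delta^2t^2)^{j+1}$ vertices.

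Consider a connected subgraph $G$ with between one and $2\Delta t$ marked vertices, and restrict the bags to $G$. Root the tree, choose a bag containing each marked vertex, and add the lowest common ancestors of all pairs of chosen bags. This gives at most $4\Delta t$ bags, and every component of the rest of the tree is adjacent to at most two of them. Call their union $P$ a \emph{part}. It has at most $4\Delta t^2$ vertices and contains the marked ones. Each component $G'$ of $G-P$ has at most $2t$ neighbours in $P$, so at most $2\Delta t$ vertices of $G'$ are adjacent to $P$. Mark these and continue in $G'$, declaring the part found there a child of $P$.

Starting from one marked vertex in each component, we obtain a partition indexed by a rooted forest. Every edge lies within a part or joins a part to one of its children, and a part has at most $4\Delta^2t^2$ children. Delete the parts whose depth has a uniformly chosen residue modulo $j$. This proves the claim.

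\emph{Step 3.} Suppose that all components have at most $e^\ell$ vertices. Apply Steps 1 and 2 to each of them with $j=\lceil\sqrt\ell\rceil$. A vertex is deleted with probability at most $2/\sqrt\ell$. The new components have at most $\exp(C\sqrt\ell\log\ell)\le e^{\ell/4}$ vertices, provided $\ell$ is at least a constant $\ell_0$. Start from $\ell=\log d$ and repeat, dividing $\ell$ by four each time, as long as $\ell\ge\ell_*=\max(\ell_0,64/\rho^2)$. The bounds on the deletion probabilities form a geometric sequence with sum at most $4/\sqrt{\ell_*}\le\rho/2$. The remaining components have at most $e^{\ell_*}$ vertices. A last application of Step 1 to each, with $j=\lceil2/\rho\rceil$, completes the proof.
\end{proof}

\begin{lemma}\label{l:exp}
Let $\G$ be closed under taking subgraphs, and suppose that it does not have strongly sublinear separators. For every $\varepsilon\in(0,1)$ it contains graphs with an arbitrarily large number $N$ of vertices, in which each set $U$ with $|U|\le N/2$ has at least $N^{-\varepsilon}|U|$ outgoing edges.
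\end{lemma}

\begin{proof}
Otherwise there is $N_0$ such that every member with $N\ge N_0$ vertices has a set that violates this bound. Take a member with $m\ge2N_0$ vertices, and split off such sets one after another while more than $2m/3$ vertices remain. At most $(2m/3)^{-\varepsilon}m$ edges are cut in total. Deleting one end of each leaves components with at most $2m/3$ vertices. Hence $\G\subset\G(B,\varepsilon)$ for some $B$, a contradiction.
\end{proof}

\end{document}
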